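\documentclass[preprint,aps,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{Bose-Einstein condensation and symmetry breaking at finite charge for interacting fields in static spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a charged scalar field with an arbitrary $U(1)$-invariant self-interaction in a static spacetime, and prove that the net charge $Q$ bounds the condensate. The amplitude $z$ of any normalized mode obeys $|\mu|\langle|z|^2\rangle\le|Q|+1$, and the Hessian of the exact effective action at the symmetric point is at least $2|\mu|T/(|Q|+1)$. These bounds do not depend on the interaction, the geometry or the cutoff, and the Einstein static universe shows that they are sharp. A related bound with an external source excludes symmetry breaking in any limit in which $Q$ stays bounded and $\mu T$ stays away from zero. In an appendix the cutoff is removed for polynomial interactions on a circle.
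\end{abstract}
\maketitle

\section{Introduction}

Bose-Einstein condensation (BEC) of a relativistic scalar field can be described as the breaking of a global $U(1)$ symmetry \cite{HW,Kap}. For a free field it sets in when the chemical potential $\mu$ reaches the lowest single-particle energy $\mu_c$. Self-interactions in flat spacetime have been treated perturbatively in Refs.~\cite{Kap,BBD,BFP}. More recently, Nicolis, Podo and Santoni \cite{NPS} showed, at one loop and at large $N$, that charge density and symmetry breaking appear together at zero temperature.

In curved spacetime much of the work concerns the Einstein static universe \cite{Alt,SP,PZ}. General static spaces were studied with high temperature expansions, both for free fields \cite{Toms} and with interactions \cite{KT}. Smith and Toms \cite{ST} pointed out that these expansions are misleading on a compact space. They showed that a free field of given charge has $|\mu|<\mu_c$ at every $T>0$, so that its symmetry is never broken. Related results for ideal gases are given in Refs.~\cite{KT2,AM}.

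The argument of Ref.~\cite{ST} needs the charge to be a sum of Bose distributions, all of the same sign, so that one mode cannot hold more than the total. For a non-relativistic gas the corresponding fact survives any interaction, since the condensate \cite{PO} cannot contain more particles than the gas. In an interacting relativistic theory it is no longer evident. Particle number is not conserved, and a large condensate might be compensated by antiparticles in the other modes. We know of no previous non-perturbative bound which excludes this.

Our aim is to supply such a bound. For any $U(1)$-invariant potential, any static geometry and any cutoff, we prove that
\begin{equation}
|\mu|\,\langle|z|^2\rangle\le|Q|+1,\qquad M^2\ge\frac{2|\mu|T}{|Q|+1}.\label{main}
\end{equation}
Here $z$ is the amplitude of any normalized mode, and $M^2$ is the lowest eigenvalue of the Hessian of the exact effective action. For a free field $M^2=\mu_c^2-\mu^2$, so (\ref{main}) contains the result of Ref.~\cite{ST}. We also prove that the background field $\bar\varphi$ produced by any source $h$ satisfies
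\begin{equation}
|\mu|\,|\bar\varphi|^2\le|Q|,\qquad|\bar\varphi|\le\frac{|Q|+2}{|\mu|T}\,|h|.\label{main2}
\end{equation}
Neither the volume nor the couplings appear. Thus a finite charge, and not a finite volume, is what is needed to forbid symmetry breaking.

The proofs use three familiar tools: trial states obtained by multiplying an eigenfunction by a function of the coordinates \cite{Feyn,BM}, the localization identity for Schr\"odinger operators \cite{CFKS}, and the energy-entropy inequality \cite{EEB}. Tasaki and Watanabe \cite{TW} have related long-range order to the charge gap, which is a second difference of the energy, whereas our bounds concern the first difference $\mu$. The new step is to combine the usual trial state with a time-reversed one, so that the unknown charge of the condensed mode cancels.

Section \ref{sec:action} defines the model. Section \ref{sec:einstein} treats the Einstein universe, which shows that (\ref{main}) cannot be improved. We prove (\ref{main}) in Sec.~\ref{sec:general}, along with versions for several modes, for exactly fixed charge and for $\mu=0$. We prove (\ref{main2}) in Sec.~\ref{sec:source}. Appendix \ref{app:A} derives the inequality on which both proofs rest, and Appendix \ref{app:B} deals with a continuum limit.

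\section{The Effective Action and the Charge}\label{sec:action}

Take the spacetime to be $\mathbb R\times\Sigma$ with line element $-\alpha^2dt^2+d\ell^2$, where $\alpha>0$ and the metric $d\ell^2$ on $\Sigma$ are independent of time. For $\Phi=\varphi_1+i\varphi_2$ the Lagrangian is
\begin{equation}
L=\tfrac12\int_\Sigma d\sigma\,\alpha^{-1}|\dot\Phi|^2-V[\Phi],
\end{equation}
where $d\sigma$ is the volume element. The standard example is
\begin{equation}
V[\Phi]=\int_\Sigma d\sigma\,\alpha\left\{\tfrac12|\nabla\Phi|^2+\tfrac12(m^2+\xi R)|\Phi|^2+\lambda|\Phi|^4\right\}.\label{example}
\end{equation}

We regularize by keeping finitely many modes, or by using a finite lattice. Write $\Phi=\sum_kz_kf_k$, with the $f_k$ orthonormal for the measure $\alpha^{-1}d\sigma$. Collect the real and imaginary parts of the $z_k$ into a vector $x\in\mathbb R^d$. Further scalar fields of charge one or zero may be included in $x$. Let $J$ be the antisymmetric matrix which acts as multiplication by $i$ on the charged coordinates and as zero on the neutral ones. With $\pi=-i\nabla$, where $\nabla$ now refers to $x$, the Hamiltonian and the charge are
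\begin{equation}
H=\tfrac12\pi^2+V(x),\qquad\hat Q=Jx\cdot\pi.\label{HQ}
\end{equation}

We assume only that $V$ is real and continuous, and that
\begin{equation}
V(e^{\theta J}x)=V(x),\qquad V(x)\ge\tfrac12\kappa^2|x|^2-C\label{hyp}
\end{equation}
for all $\theta$, some $\kappa>|\mu|$ and some $C$. The second condition makes the partition function converge. For a free field it is the usual restriction $|\mu|<\mu_c$, and for (\ref{example}) with $\lambda>0$ it holds at every $\mu$. The potential need not be convex, polynomial or local. It may contain arbitrary invariant counterterms and a static background magnetic field. None of our bounds will involve $\kappa$, $C$ or $d$.

Let $h$ be a static source for the charged coordinates, and let $\beta=1/T$ with $T>0$. Define
\begin{equation}
K=H-\mu\hat Q-h\cdot x,\qquad\Omega(h)=-T\ln\Tr e^{-\beta K}.
\end{equation}
Brackets will denote averages in the state $e^{-\beta K}/\Tr e^{-\beta K}$, and $Q=\langle\hat Q\rangle$. The background field $\bar\varphi=-\partial\Omega/\partial h$ is the charged part of $\langle x\rangle$, so that $|\bar\varphi|^2=\int d\sigma\,\alpha^{-1}|\langle\Phi\rangle|^2$. The exact effective action is $\Gamma[\bar\varphi]=\beta(\Omega+h\cdot\bar\varphi)$. The Hessian of $\Gamma/\beta$ is the inverse of the susceptibility matrix $\chi=\partial\bar\varphi/\partial h$, and we call its lowest eigenvalue $M^2=1/\|\chi\|$.

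Let $K$ have eigenvalues $E_i$ with thermal probabilities $P_i$. For a unit vector $e$ in the charged coordinates put $B=e\cdot(x-\bar\varphi)$. The usual linear response formula gives
\begin{equation}
e\cdot\chi e=\sum_{i,j}|B_{ij}|^2\,\frac{P_i-P_j}{E_j-E_i}\le\beta\langle B^2\rangle,\label{chi}
\end{equation}
where the quotient means $\beta P_i$ if $E_i=E_j$. The inequality holds because the quotient is at most $\beta(P_i+P_j)/2$.

At $h=0$ we have $\bar\varphi=0$, and $\chi$ commutes with $J$. The vectors $e$ and $Je$ span one complex mode, with amplitude $z$ say. Averaging (\ref{chi}) over these two vectors gives
\begin{equation}
e\cdot\chi e\le\tfrac12\beta\langle|z|^2\rangle\qquad(h=0).\label{chi0}
\end{equation}
The second inequality in (\ref{main}) therefore follows from the first.

At a fixed cutoff $\Omega$ is smooth, and symmetry breaking is trivially absent. The real question is whether $\bar\varphi$ can survive as $h\to0$ after some other limit has been taken, such as removal of the cutoff, strong coupling or a large number of fields. To answer it we need estimates which are uniform in the model.

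\section{The Einstein Universe}\label{sec:einstein}

Before the general case we look at the free field on $\Sigma=S^3$ of radius $a$, with $\alpha=1$ and $h=0$. The frequencies are given by $\omega_N^2=m^2+[N(N+2)+6\xi]/a^2$ and have degeneracy $(N+1)^2$, where $N=0,1,\ldots$. We take $0<\mu<\omega_0=\mu_c$. With $n_B(\epsilon)=(e^{\beta\epsilon}-1)^{-1}$, the charge and the mean square amplitude of the constant mode are
\begin{align}
Q&=n_B(\omega_0-\mu)-n_B(\omega_0+\mu)+Q_e,\\
\langle|z|^2\rangle&=\omega_0^{-1}\left[1+n_B(\omega_0-\mu)+n_B(\omega_0+\mu)\right].\label{freeX}
\end{align}
Here $Q_e\ge0$ is the charge in the modes with $N\ge1$. With or without a cutoff, it stays finite as $\mu\to\omega_0$, and its limit vanishes as $T\to0$.

Since $M^2=\omega_0^2-\mu^2$ and $Q=T/(\omega_0-\mu)+O(1)$, we find as $\mu\to\omega_0$ that
\begin{align}
\frac{M^2(Q+1)}{2\mu T}&\to1,\label{sharp1}\\
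\mu\langle|z|^2\rangle-Q&\to\coth\beta\omega_0-\frac1{\beta\omega_0}-Q_e.\label{sharp2}
\end{align}
By (\ref{sharp1}), the factor $2$ in (\ref{main}) cannot be increased at any temperature. The right side of (\ref{sharp2}) tends to $1$ as $T\to0$, so the additive constant in the first inequality of (\ref{main}) cannot be lowered.

The same constant appears at fixed charge. The lowest state of charge $q\ge0$ has $q$ particles in the constant mode. If $E_q$ is its energy, then
\begin{equation}
(E_{q+1}-E_q)\,\langle|z|^2\rangle=q+1.\label{freeq}
\end{equation}
We now show that no interaction or geometry can make the left side larger.

\section{General Static Spaces}\label{sec:general}

In this section $h=0$. Choose any $n\ge1$ orthonormal charged modes. A unitary change of basis preserves the form of (\ref{HQ}), so we may take them to be the first $n$. Put
\begin{equation}
\mathbf z=(z_1,\ldots,z_n),\qquad r=|\mathbf z|,\qquad c=2n-1,
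\end{equation}
and let $x_P$ be the projection of $x$ onto these modes. Let $\mathcal H_q$ be the subspace with $\hat Q=q$, and define
\begin{equation}
Z_q=e^{-\beta F_q}=\Tr_qe^{-\beta H},\qquad Y_q=X_qZ_q=\Tr_q\left(r^2e^{-\beta H}\right),
\end{equation}
where $\Tr_q$ is the trace over $\mathcal H_q$.

Complex conjugation of wave functions commutes with $H$ and maps $\mathcal H_q$ onto $\mathcal H_{-q}$. It preserves $|\psi|^2$ and reverses the current $\mathbf j=\operatorname{Im}\psi^*\nabla\psi$. In particular $Z_{-q}=Z_q$ and $Y_{-q}=Y_q$.

For an integer $l\ge1$ consider the tensor-valued function
\begin{equation}
A^{(l)}=G(r)\,(\mathbf z/r)^{\otimes l},\qquad G(r)=\min(r,r_0).
\end{equation}
Its components are bounded and Lipschitz, and multiplication by any of them raises the charge by $l$. The unit vector $\mathbf u=\mathbf z/r$ satisfies $|\nabla\mathbf u|^2=(2n-1)/r^2$ and $\mathbf u^*\!\cdot\nabla\mathbf u=iJx_P/r^2$. Hence
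\[
|\nabla\mathbf u^{\otimes l}|^2=l\,|\nabla\mathbf u|^2+l(l-1)\,|\mathbf u^*\!\cdot\nabla\mathbf u|^2=\frac{l(l+2n-2)}{r^2}.
\]
Summing over components, we have $|A^{(l)}|^2=G^2$ and
\begin{equation}
|\nabla A^{(l)}|^2=G'^2+l(l+2n-2)\frac{G^2}{r^2},\qquad\operatorname{Im}A^{(l)*}\nabla A^{(l)}=l\,\frac{G^2}{r^2}\,Jx_P.\label{grad}
\end{equation}

Fix $q\ge0$. There are two ways to reach $\mathcal H_{q+1}$. We may apply $A^{(1)}$ to $\mathcal H_q$, or we may apply $A^{(l)}$ with $l=2q+1$ to $\mathcal H_{-q}$. Appendix \ref{app:A}, with $\mu_1=\mu_2=0$, gives the thermally weighted energy cost $D$ of each operation. From (\ref{cost}) and (\ref{grad}), the two costs are
\begin{align}
D_+&=\tfrac12\Tr_q\left\{\left[G'^2+(2n-1)\frac{G^2}{r^2}\right]e^{-\beta H}\right\}+I,\\
D_-&=\tfrac12\Tr_q\left\{\left[G'^2+l(l+2n-2)\frac{G^2}{r^2}\right]e^{-\beta H}\right\}-l\,I,
\end{align}
where
\begin{equation}
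I=\sum_ie^{-\beta E_i}\int dx\,\frac{G^2}{r^2}\,Jx_P\cdot\mathbf j_i
\end{equation}
is a sum over the eigenfunctions of $H$ in $\mathcal H_q$. The minus sign in $D_-$ arises because the current is reversed in $\mathcal H_{-q}$.

The quantity $I$ measures the charge held by the chosen modes, about which we know nothing. It drops out of a convex combination of the two costs. Using $G'^2\le1$ and $G\le r$,
\begin{equation}
\frac{lD_++D_-}{l+1}\le\frac{Z_q}2\left[1+\frac{l(l+4n-3)}{l+1}\right]\le\frac{Z_q}2\,(l+4n-3)=(q+c)Z_q.\label{comb}
\end{equation}
On the other hand, the energy-entropy inequality (\ref{EEB}) bounds $D_+$ and $D_-$ from below by the same quantity. For every real $y$,
\begin{equation}
\beta D_\pm\ge(1+y)\Tr_q\left(G^2e^{-\beta H}\right)-e^y\Tr_{q+1}\left(G^2e^{-\beta H}\right).
\end{equation}
Combining this with (\ref{comb}) and letting $r_0\to\infty$ gives
\begin{equation}
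\beta(q+c)Z_q\ge(1+y)Y_q-e^yY_{q+1}\qquad(q\ge0,\ y\in\mathbb R).\label{sector}
\end{equation}
The best choice is $e^y=Y_q/Y_{q+1}$, for which
\begin{equation}
F_{q+1}-F_q\le\frac{q+c}{X_q}+T\ln\frac{X_{q+1}}{X_q}.\label{canon}
\end{equation}

At $T=0$ we apply the same two multipliers to any lowest state $\psi$ of $\mathcal H_q$ and to $\psi^*$. The variational principle in $\mathcal H_{q+1}$ replaces (\ref{EEB}), and the result is
\begin{equation}
(E_{q+1}-E_q)\,\langle\psi|r^2|\psi\rangle\le q+c.\label{ground}
\end{equation}
For $n=1$ the free field (\ref{freeq}) gives equality at every $q$. For a single particle in a central potential, (\ref{ground}) is an inequality of the Bertlmann-Martin type \cite{BM}. In that case the chosen coordinates carry all of the angular momentum, and the second trial state is not needed.

We next pass to the grand canonical ensemble. Conjugation reverses $\mu$ and $Q$, so it is enough to take $t=\beta\mu>0$. With $Z=\sum_qZ_qe^{tq}$, set $p_q=Z_qe^{tq}/Z$ and $u_q=Y_qe^{tq}/Z$. Then
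\begin{equation}
Q=\sum_qq\,p_q,\qquad\langle r^2\rangle=\sum_qu_q,\qquad\frac{p_{-q}}{p_q}=\frac{u_{-q}}{u_q}=e^{-2tq}.
\end{equation}
The choice $y=t$ in (\ref{sector}) gives
\begin{equation}
(1+t)u_q-u_{q+1}\le\beta(q+c)p_q\qquad(q\ge0).\label{step}
\end{equation}
This is available only for $q\ge0$. To account for the negative charges we sum it with positive weights $w_q$, defined by
\begin{equation}
w_0=s\equiv\frac t{1+t},\qquad(1+t)w_q=w_{q-1}+t\left(1+e^{-2tq}\right).
\end{equation}
Write $w_q=1-e^{-2tq}v_q$. Then $v_0=1-s$ and $(1+t)v_q=e^{2t}v_{q-1}-t$. Since $e^{2t}\ge(1+t)^2+t^2$, the inequality $v_{q-1}\ge1-s$ implies $v_q\ge v_{q-1}+s^2$. By induction, for $q\ge1$,
\begin{equation}
v_q\ge1-s+qs^2\ge1-\frac1{4q}\ge\frac{q-1}{q+1}\ge\frac{q-c}{q+c}.
\end{equation}
It follows that $0<w_q<1$ for all $q\ge0$, and that
\begin{equation}
(q+c)\,w_qp_q\le(q+c)p_q+(-q+c)p_{-q}\qquad(q\ge1).
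\end{equation}

Now multiply (\ref{step}) by $w_q$ and sum over $q\ge0$. By the definition of the weights, the left side is
\[
tu_0+t\sum_{q\ge1}\left(1+e^{-2tq}\right)u_q=t\langle r^2\rangle.
\]
The right side is at most $\beta\sum_{q\in\mathbb Z}(q+c)p_q=\beta(Q+c)$. We have thus proved the following. \emph{For every potential satisfying (\ref{hyp}), every $T>0$ and any $n$ orthonormal modes,}
\begin{equation}
|\mu|\sum_{k=1}^n\langle|z_k|^2\rangle\le|Q|+2n-1.\label{GC}
\end{equation}
The case $n=1$, together with (\ref{chi0}), is (\ref{main}). More generally, let $M_1^2\le M_2^2\le\ldots$ be the eigenvalues of the Hessian, each complex mode being counted once. Applying (\ref{GC}) to the corresponding eigenvectors gives
\begin{equation}
\sum_{k=1}^n\frac{2|\mu|T}{M_k^2}\le|Q|+2n-1.
\end{equation}

Two further consequences of (\ref{sector}) cover cases which (\ref{GC}) does not. The first concerns a state whose charge is exactly $q\ge0$. Suppose that $0<\mu<\kappa$ and that $F_j-F_q\ge\mu(j-q)$ for all $j>q$. Then $p_j\le p_q$ for these $j$, and iterating (\ref{step}) yields
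\[
u_q\le\beta p_q\sum_{k\ge0}(q+k+c)(1+t)^{-k-1}.
\]
Evaluating the sum,
\begin{equation}
\mu X_q\le q+c+T/\mu.\label{fixedq}
\end{equation}

The second is useful when $\mu$ is small or zero. Take $n=1$ and $y=0$ in (\ref{sector}). Since $Y_q\to0$ as $q\to\infty$, summation gives $Y_q\le\beta\sum_{j\ge|q|}(j+1)Z_j$. We multiply by $e^{tq}$, sum over all $q$, and use $\sum_{|q|\le j}e^{tq}\le(2j+1)\cosh tj$. The result, valid for every $|\mu|<\kappa$ including zero, is
\begin{equation}
\langle|z|^2\rangle\le\beta\,\big\langle(|\hat Q|+1)^2\big\rangle,\qquad M^2\ge\frac{2T^2}{\langle(|\hat Q|+1)^2\rangle}.\label{mu0}
\end{equation}

\section{External Sources}\label{sec:source}

When $h\ne0$ the charge is not conserved, and the sectors $\mathcal H_q$ are of no use. Complex conjugation is still available, however. We take $\mu>0$, the other sign being equivalent.

First we separate off the background field. The unitary map $\psi(x)\mapsto e^{-i\mu J\bar\varphi\cdot x}\psi(x+\bar\varphi)$ replaces $x$ by $x+\bar\varphi$ and $\pi$ by $\pi+\mu J\bar\varphi$. It leaves $\pi-\mu Jx$ unchanged. Because
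\[
K=\tfrac12(\pi-\mu Jx)^2+V-h\cdot x-\tfrac12\mu^2|Jx|^2,
\]
it turns $K$ into
\begin{align}
K'_\mu&=\tfrac12\pi^2+W(x)-\mu\hat Q,\\
W(x)&=V(x+\bar\varphi)-h\cdot(x+\bar\varphi)-\mu^2\bar\varphi\cdot x-\tfrac12\mu^2|\bar\varphi|^2.
\end{align}
The potential $W$ is real, and it obeys the growth condition in (\ref{hyp}) with a slightly smaller $\kappa$. We denote averages for $K'_\mu$ by a prime. By construction $J\langle x\rangle'=0$.

Apply (\ref{cost}) and (\ref{EEB}) with $\mu_1=\mu_2=\mu$, $y=0$ and $A=e^{ik\cdot x}$. This gives $\frac12k^2+k\cdot\langle\pi-\mu Jx\rangle'\ge0$ for all $k$, so that $\langle\pi\rangle'=0$. The unitary map turns $\hat Q$ into $\hat Q+J\bar\varphi\cdot\pi+\mu\bar\varphi\cdot x+\mu|\bar\varphi|^2$, and therefore
\begin{equation}
Q=Q_0+Q_1,\qquad Q_0=\mu|\bar\varphi|^2,\qquad Q_1=\langle\hat Q\rangle'.
\end{equation}
This is the division of the charge used in Refs.~\cite{Toms,ST}, which is now exact.

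The operator $K'_{-\mu}$, with the same $W$, is the complex conjugate of $K'_\mu$. Its thermal state has the same partition function, the same distribution of $x$ and the opposite current. Taking $\mu_1=-\mu$, $\mu_2=\mu$, $y=0$ and $A=1$ in Appendix \ref{app:A} gives $2\mu Q_1\ge0$. Hence $0\le Q_0\le Q$, which is the first inequality in (\ref{main2}).

To bound the fluctuations we use the components of a coherent state as multipliers:
\begin{equation}
A_\nu=e^{-br^2/2}\prod_{k=1}^n\frac{(\sqrt b\,z_k)^{\nu_k}}{\sqrt{\nu_k!}},\qquad\nu_k=0,1,2,\ldots,\quad b>0.
\end{equation}
Their overlap is
\[
\sum_\nu A_\nu(\mathbf z)^*A_\nu(\mathbf z')=\exp\left[b\,\mathbf z^*\!\cdot\mathbf z'-\tfrac12b\left(|\mathbf z|^2+|\mathbf z'|^2\right)\right].
\]
Differentiating it at $\mathbf z'=\mathbf z$ shows that
\begin{equation}
|A|^2=1,\qquad\operatorname{Im}A^*\nabla A=b\,Jx_P,\qquad|\nabla A|^2=2nb+b^2r^2.
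\end{equation}
Let $S=\langle r^2\rangle'=\sum_{k\le n}\langle|z_k-\langle z_k\rangle|^2\rangle$ and $Q_P=\langle Jx_P\cdot\pi\rangle'$. With $y=0$ and $\mu_2=\mu$, the two choices $\mu_1=\mu$ and $\mu_1=-\mu$ give respectively
\begin{align}
nb+\left(\tfrac12b^2-\mu b\right)S+bQ_P&\ge0,\\
nb+\left(\tfrac12b^2-\mu b\right)S-bQ_P+2\mu Q_1&\ge0.
\end{align}
Dividing the first by $b$ and letting $b\to0$, we get $\mu S\le Q_P+n$. Setting $b=2\mu$ in the second, we get $Q_P\le Q_1+n$. Thus, \emph{for every source and any $n$ orthonormal modes,}
\begin{equation}
|\mu|\left[|\bar\varphi|^2+\sum_{k=1}^n\big\langle|z_k-\langle z_k\rangle|^2\big\rangle\right]\le|Q|+2n.\label{source}
\end{equation}

By (\ref{chi}), the case $n=1$ bounds the Hessian of the effective action at every background field:
\begin{equation}
M^2(\bar\varphi)\ge\frac{|\mu|T}{|Q|-|\mu||\bar\varphi|^2+2}.\label{convex}
\end{equation}
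The $U(1)$ invariance of $H$ implies $\bar\varphi(e^{\theta J}h)=e^{\theta J}\bar\varphi(h)$. Differentiating at $\theta=0$ gives the Ward identity $J\bar\varphi=\chi Jh$. Hence $|\bar\varphi|\le|h|/M^2(\bar\varphi)$, and (\ref{convex}) yields the second inequality in (\ref{main2}).

Consider now any sequence of models in which the cutoff, the potential, the number of fields and the geometry all vary. Suppose that $|Q|\le Q_*$ and $|\mu|T\ge\delta>0$ along the sequence, for all small sources. Then $|\bar\varphi|\le(Q_*+2)|h|/\delta$ for every member. The background field therefore vanishes as $h\to0$, even if the limit along the sequence is taken first, and there is no symmetry breaking.

The bounds remain informative when the charge grows with the volume. Let $\mathcal V=\int d\sigma\,\alpha^{-1}$ be finite, put $\rho=Q/\mathcal V$, and let $\Phi_{\rm av}$ be the average of $\Phi$ with respect to $\alpha^{-1}d\sigma$. We take the constant function to be among the modes retained. Then (\ref{main}) and (\ref{main2}) give
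\begin{equation}
|\mu|\,\langle|\Phi_{\rm av}|^2\rangle\le|\rho|+\mathcal V^{-1}\quad(h=0),\qquad|\mu|\,|\langle\Phi_{\rm av}\rangle|^2\le|\rho|\quad(\text{any }h).
\end{equation}
These are uniform in $T$ and $\mathcal V$. At $\mu\ne0$, long-range order and symmetry breaking thus both require a non-zero charge density. For the regularized theory, this proves non-perturbatively one direction of the equivalence found in Ref.~\cite{NPS}.

\section{Conclusion}

We have extended the absence of symmetry breaking found in Ref.~\cite{ST} from free fields on compact spaces to arbitrary $U(1)$-invariant potentials on static spaces, and have made it quantitative. Antiparticles cannot hide a condensate: its size is bounded by the net charge, with the constant that is attained by a free field in the Einstein universe.

The inequalities hold uniformly in the cutoff, so they are inherited by any limit in which their two sides converge. We verify this convergence for (\ref{GC}) in one spatial dimension only. They refer to the canonically normalized field, so a wave function renormalization would rescale them. We do not claim that the additive constants in (\ref{source}), or in (\ref{GC}) with $n\ge2$, are optimal. Rotating and electrostatic backgrounds are not covered, since they spoil the conjugation symmetry used in the proofs.

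\appendix

\section{Comparison of two thermal states}\label{app:A}

Let $W$ be real and continuous with $W\ge\frac12\kappa^2|x|^2-C$. It need not be invariant. For $|\mu|<\kappa$ we define $K_\mu=\frac12\pi^2+W-\mu\hat Q$ by the quadratic form
\begin{equation}
k_\mu[\psi]=\int dx\left\{\tfrac12|\nabla\psi|^2+W|\psi|^2-\mu\,Jx\cdot\mathbf j\right\},\qquad\mathbf j=\operatorname{Im}\psi^*\nabla\psi.
\end{equation}
Its domain consists of those $\psi\in H^1(\mathbb R^d)$ for which $\int|W||\psi|^2<\infty$. We have
\[
\Big|\int dx\,Jx\cdot\mathbf j\Big|\le\|x\psi\|\,\|\nabla\psi\|\le\frac{\|\nabla\psi\|^2+\kappa^2\|x\psi\|^2}{2\kappa}.
\]
The form is therefore closed, and
\begin{equation}
K_\mu\ge\tfrac12\left(1-|\mu|/\kappa\right)\left(\pi^2+\kappa^2|x|^2\right)-C.
\end{equation}
By the min-max principle $e^{-\beta K_\mu}$ is of trace class for every $\beta>0$. A normalized eigenfunction with eigenvalue $E$ has $\|\nabla\psi\|^2+\|x\psi\|^2\le C'(1+|E|)$. These two facts make all the thermal sums in this paper absolutely convergent.

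Let $A=(A_\nu)$ be a finite or countable family of bounded Lipschitz functions. Assume that $|A|^2=\sum|A_\nu|^2$ is bounded and that $|\nabla A|^2=\sum|\nabla A_\nu|^2\le C''(1+|x|^2)$. Put $\mathbf a=\operatorname{Im}\sum A_\nu^*\nabla A_\nu$. If $K_{\mu_1}\psi=E\psi$, then $A_\nu\psi$ and $|A|^2\psi$ lie in the form domain. Pointwise,
\begin{align}
\sum_\nu|\nabla(A_\nu\psi)|^2&=\operatorname{Re}\left[\nabla(|A|^2\psi)^*\cdot\nabla\psi\right]+|\nabla A|^2|\psi|^2+2\,\mathbf a\cdot\mathbf j,\\
\sum_\nu\operatorname{Im}\,(A_\nu\psi)^*\nabla(A_\nu\psi)&=|A|^2\,\mathbf j+\mathbf a\,|\psi|^2.
\end{align}
We insert these into $k_{\mu_2}$ and subtract the real part of the eigenvalue equation tested against $|A|^2\psi$. The potential cancels, and we are left with
\begin{align}
\Delta(\psi)&\equiv\sum_\nu\left(k_{\mu_2}[A_\nu\psi]-E\|A_\nu\psi\|^2\right)\nonumber\\
&=\int dx\left\{\tfrac12|\nabla A|^2|\psi|^2+\mathbf a\cdot\left(\mathbf j-\mu_2Jx\,|\psi|^2\right)+(\mu_1-\mu_2)|A|^2\,Jx\cdot\mathbf j\right\}.\label{cost}
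\end{align}

Now let $\mathcal S_1$ and $\mathcal S_2$ be closed subspaces which reduce $K_{\mu_1}$ and $K_{\mu_2}$ respectively. Suppose that $A_\nu\mathcal S_1\subset\mathcal S_2$ and $A_\nu^*\mathcal S_2\subset\mathcal S_1$. They are charge sectors in Sec.~\ref{sec:general}, and the whole Hilbert space in Sec.~\ref{sec:source}. Choose orthonormal eigenbases $(\psi_i,E_i)$ of $\mathcal S_1$ and $(\psi'_j,E'_j)$ of $\mathcal S_2$, and put
\[
\tau_{ij}=\sum_\nu|\langle\psi'_j|A_\nu|\psi_i\rangle|^2.
\]
By completeness,
\begin{align}
D&\equiv\sum_ie^{-\beta E_i}\Delta(\psi_i)=\sum_{i,j}\tau_{ij}\,e^{-\beta E_i}(E'_j-E_i),\\
N_1&\equiv\Tr_{\mathcal S_1}\left(|A|^2e^{-\beta K_{\mu_1}}\right)=\sum_{i,j}\tau_{ij}\,e^{-\beta E_i},\\
N_2&\equiv\Tr_{\mathcal S_2}\left(|A|^2e^{-\beta K_{\mu_2}}\right)=\sum_{i,j}\tau_{ij}\,e^{-\beta E'_j}.
\end{align}
The inequality $e^w\ge1+w$, with $w=y-\beta(E'_j-E_i)$, reads
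\[
\beta(E'_j-E_i)\ge1+y-e^ye^{-\beta(E'_j-E_i)}.
\]
Multiplying by $\tau_{ij}e^{-\beta E_i}$ and summing, we obtain
\begin{equation}
\beta D\ge(1+y)N_1-e^yN_2\qquad(y\in\mathbb R).\label{EEB}
\end{equation}
This is the energy-entropy inequality of Ref.~\cite{EEB}, written for two different Hamiltonians.

\section{The continuum limit on a circle}\label{app:B}

Let $\Sigma$ be a circle with $\alpha=1$, and let $H_0$ be the normal-ordered Hamiltonian of a free complex field of mass $m_0>|\mu|$. The interaction is $U=\int d\sigma:\!P(|\Phi|^2)\!:$, where $P$ is a real polynomial of degree at least two with positive leading coefficient. The lower coefficients of $P$ are arbitrary, so the choice of $m_0$ is no restriction. Let $U_\Lambda$ be the same expression with $\Phi$ restricted to wave numbers $|k|\le\Lambda$.

We use the following standard results of constructive field theory \cite{SHK,Simon} (see Ref.~\cite{GJ} for the circle). With respect to the free vacuum measure, $U_\Lambda\to U$ in every $L^p$ with $p<\infty$, and $e^{-sU_\Lambda}$ is bounded in $L^1$ uniformly in $\Lambda$ for each $s>0$. Together with the hypercontractivity of $e^{-sH_0}$, these estimates have two consequences. For each $\epsilon>0$, the operator $\epsilon H_0+U_\Lambda$ is bounded below uniformly in $\Lambda$. Also, $H_\Lambda=H_0+U_\Lambda$ converges in the norm resolvent sense to the interacting Hamiltonian $H$.

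Since $\hat Q$ commutes with $H_0$ and $|\hat Q|\le H_0/m_0$, a small enough $\epsilon$ gives
\begin{equation}
H_\Lambda-\mu\hat Q\ge\eta H_0-C,\qquad\eta=1-\epsilon-|\mu|/m_0>0,\label{unif}
\end{equation}
with $C$ independent of $\Lambda$. On a circle $e^{-sH_0}$ is of trace class for all $s>0$. In each charge sector the operators $e^{-\beta H_\Lambda}$ thus converge in norm, and by (\ref{unif}) their eigenvalues have a common summable bound. They therefore converge in trace norm. Moreover $Z_qe^{\beta\mu q}\le e^{\beta C}\Tr_qe^{-\beta\eta H_0}$ for all $\Lambda$, and the right side is summable with weight $|q|$. It follows that $Q$ and the averages of all bounded functions of the field converge as $\Lambda\to\infty$.

The Hamiltonian $H_\Lambda$ describes two independent systems. One is of the form (\ref{HQ}) and satisfies (\ref{hyp}) with $\kappa=m_0$. The other consists of the free modes with $|k|>\Lambda$, whose mean charge has the sign of $\mu$. If $f_1,\ldots,f_n$ are orthonormal trigonometric polynomials and $\Lambda$ is large, (\ref{GC}) therefore gives
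\begin{equation}
|\mu|\,\langle\min(r^2,r_0^2)\rangle_\Lambda\le|\langle\hat Q\rangle_\Lambda|+2n-1.
\end{equation}
Letting $\Lambda\to\infty$ and then $r_0\to\infty$ proves (\ref{GC}) in the continuum theory. For $\mu\ne0$ the case $n=1$ shows that $\langle|z|^2\rangle$ is a bounded quadratic form in the mode function, so the result extends to all square integrable modes. With $\chi$ given by (\ref{chi}), both inequalities in (\ref{main}) then hold without a cutoff, at every temperature and every value of the couplings.

\end{document}
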